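\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem*{basmajian}{Basmajian's Identity}
\newtheorem*{bridgeman}{Bridgeman's Identity}
\newtheorem*{packing}{Packing Formula}
\newtheorem*{rational}{Rational Identity}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\area{\textnormal{area}}
\def\volume{\textnormal{volume}}
\def\til{\widetilde}

\begin{document}

\title{Ball packings, entropy, and the orthospectrum identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact hyperbolic $n$-manifold with totally geodesic boundary. Each point of
$\partial M$ determines a packing of the unit ball of $\R^{n-1}$ by balls of radii $r_j$. We show
that $\sum r_j^{n-1}=1$ and, by a scaling argument, that the volume of $M$ is a constant times the
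integral over $\partial M$ of the entropy $\sum r_j^{n-1}\log(1/r_j)$. The identities of Basmajian
and Bridgeman follow at once. The proof uses only calculus in the upper half-space. It gives each
summand as one elementary integral, and in closed form whenever $n$ is odd.
\end{abstract}

\maketitle

\section{The two identities}

Throughout, $M$ is a compact connected hyperbolic manifold of dimension $n\ge 2$, not necessarily
orientable, whose boundary $S$ is nonempty and totally geodesic. The geodesic arcs in $M$ which start
and end on $S$ at right angles are called {\em orthogeodesics}. We do not orient them, and we list their
lengths as $l_1,l_2,\dots$, with one entry for each arc. This list is the {\em orthospectrum}.

\smallskip

Basmajian \cite{Basmajian} recovered the area of $S$ from the orthospectrum. Bridgeman
\cite{Bridgeman} (for $n=2$) and Bridgeman--Kahn \cite{Bridgeman_Kahn} recovered the volume of $M$.
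We state their theorems with the summands in the form our proof produces. Put $k=n-1$, and write
$\Omega_k$ for the area of the unit $k$-sphere and $\omega_k$ for the volume of the unit ball
$B\subset\R^k$. For $l>0$ define a function on $\H^k$ by
$$r_l=\frac 1{\cosh l+\sinh l\,\cosh s},$$
where $s$ is the distance to a basepoint.

\begin{basmajian}
For every $M$ as above,
$$\area(S)=\sum_i a_n(l_i),\qquad\text{where}\quad a_n(l)=2\int_{\H^k} r_l^k.$$
\end{basmajian}

\begin{bridgeman}
For every $M$ as above,
$$\volume(M)=\sum_i v_n(l_i),\qquad\text{where}\quad
v_n(l)=\frac{2\omega_k}{\Omega_k}\int_{\H^k} r_l^k\log\frac 1{r_l}.$$
\end{bridgeman}

Calegari \cite{Calegari} obtained both identities by cutting a cover of $M$ into chimneys, and
Bridgeman--Tan \cite{Bridgeman_Tan} obtained both as moments of the Liouville measure; see also
\cite{survey, Rivin}. These proofs have three stages. A measure space is cut into pieces indexed by
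orthogeodesics. The remainder is discarded by quoting a theorem, either that the limit set is null or
that the geodesic flow on the double of $M$ is ergodic. Then a single piece is measured. For the volume,
the last stage is the laborious one. It occupies several pages of \cite{Bridgeman_Kahn}. In
\cite{Calegari} it ends in an integral of products of volumes of spherical and hyperbolic balls,
which Masai--McShane \cite{Masai_McShane} evaluated for $n=3$.

The proof below needs neither of the quoted theorems, and it never measures a piece. Instead we weigh
the whole universal cover at once, using the fact that all hemispheres are similar. The summands are
evaluated in \S~\ref{formula_section}.

\smallskip

Write $M=\til M/\Gamma$, where $\til M\subset\H^n$ is the universal cover. It is the complement of
countably many disjoint open half-spaces, which lie at positive distance from one another. We call the
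hyperplanes bounding them {\em walls}, and the open disks at infinity behind the walls {\em caps}. The
union of the walls is $\til S$.

\begin{definition}
The {\em view} from $b\in\til S$ is the upper half-space model $\{(x,z):x\in\R^k,\ z>0\}$ in which
$b=(0,1)$, the wall through $b$ is the unit hemisphere, and $\til M$ lies below it. The other walls are
then hemispheres over disjoint open balls $B_j\subset B$. Let $r_j(b)$ be the Euclidean radius of $B_j$,
and let $z_b(p)$ be the height of a point $p\in\til M$ in this view.
\end{definition}

The view is unique up to an orthogonal map of $\R^k$. So the family of radii depends only on the image of
$b$ in $S$, and $z_{\gamma b}(\gamma p)=z_b(p)$ for $\gamma\in\Gamma$. Translation by $s$ along a geodesic
through $b$ in the unit hemisphere preserves a line through $0\in\R^k$, and acts on that line by
$$T_s(x)=\frac{x\cosh(s/2)+\sinh(s/2)}{x\sinh(s/2)+\cosh(s/2)}.$$

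\begin{packing}
For every $b\in S$ we have $\sum_j r_j(b)^k=1$. Moreover,
$$\volume(M)=\frac{\omega_k}{\Omega_k}\int_S\,\sum_j r_j(b)^k\log\frac 1{r_j(b)}\;db.$$
\end{packing}

\begin{proof}
We integrate $z_b(p)^k$ over $(\til M\times\til S)/\Gamma$ in both orders. By Tonelli's theorem,
\begin{equation}\label{swap}
\int_M\Bigl(\int_{\til S}z_b(p)^k\,db\Bigr)dp=\int_S\Bigl(\int_{\til M}z_b(p)^k\,dp\Bigr)db.
\end{equation}

{\em The inner integral on the left is the solid angle of the caps, seen from $p$.}
Let $\xi(b)$ be the endpoint of the outward normal ray at $b$, so that $\xi$ maps each wall
diffeomorphically onto its cap. In the view from $b$ we have $\xi(b)=\infty$, and a point $b'$ of the same
wall at a small distance $s$ has $|\xi(b')|=T_s(\infty)\sim 2/s$. From height $z$, a point of $\R^k$ at
horizontal distance $R$ is seen at angle $2\arctan(z/R)$ from the upward vertical. So the angle at $p$
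between $\xi(b)$ and $\xi(b')$ is asymptotic to $z_b(p)\,s$. Thus $z_b(p)^k$ is the Jacobian of $\xi$ for
the visual metric at $p$, as required. In particular, \eqref{swap} is at most
$\Omega_k\volume(M)$, which is finite.

{\em The inner integral on the right is $\int_{\til M}dx\,dz/z$}, since $dp=dx\,dz/z^{k+1}$.
It is finite for some $b$. If $x\in B$ lies in no $B_j$, then the column of $\til M$ over $x$ reaches
down to $z=0$ and contributes $\int_0 dz/z=\infty$. So for this $b$ such points $x$ form a null set, which
means that the caps have full measure in the sphere at infinity. This conclusion does not depend on $b$.
Hence $\sum_j r_j^k=1$ in every view, and the left side of \eqref{swap} equals $\Omega_k\volume(M)$.

Now fix any view. Let $h(x)=\sqrt{1-|x|^2}$ and $h_j(x)$ be the heights of the hemispheres over $B$ and
$B_j$, and let $I=\int_B\log h\,dx$, a finite constant. By scaling,
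$\int_{B_j}\log h_j\,dx=r_j^k(I+\omega_k\log r_j)$. The column over $x\in B_j$ runs from $h_j(x)$ to
$h(x)$, so
\begin{align*}
\int_{\til M}\frac{dx\,dz}z&=\sum_j\int_{B_j}(\log h-\log h_j)\,dx\\
&=I-\sum_j r_j^k(I+\omega_k\log r_j)=\omega_k\sum_j r_j^k\log\frac 1{r_j}.
\end{align*}
Substituting this in \eqref{swap} gives the formula.
\end{proof}

To deduce the identities, we sort the balls by orthogeodesic.

\begin{proof}[Proof of both identities]
Let $P,P'$ be walls at distance $l$, and let $o\in P$ be the foot of their common perpendicular. In the
view from $o$, the wall $P'$ stands over the ball $|x|<e^{-l}$. The view from a point $b\in P$ at distance
$s$ from $o$ is obtained by applying $T_s$, so there the ball has radius
$$\frac{T_s(e^{-l})-T_s(-e^{-l})}2=\frac 1{e^l\cosh^2(s/2)-e^{-l}\sinh^2(s/2)}=r_l.$$

The pairs $(b,P')$, with $b\in\til S$ and $P'$ a wall not containing $b$, form a disjoint union of copies of
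$\H^k$, one for each ordered pair $(P,P')$ of distinct walls. An element of $\Gamma$ preserving $\{P,P'\}$
fixes the midpoint of the common perpendicular, and is therefore trivial. So the quotient by $\Gamma$
consists of two copies of $\H^k$ for each orthogeodesic. Integrating over this quotient, we get
$$\int_S\,\sum_j f(r_j(b))\,db=2\sum_i\int_{\H^k}f(r_{l_i})$$
for every continuous $f\ge 0$ on $(0,1)$. Take $f(r)=r^k$ and then $f(r)=r^k\log(1/r)$, and apply the
Packing Formula.
\end{proof}

\begin{remark}
Our $v_n$ is the function of Bridgeman and Kahn, though the proof does not use this. Their summand is
$2/\Omega_k$ times the Liouville volume of the unit vectors tangent to geodesic arcs from $P'$ to $P$. By
the Jacobian computation above, $dx\,(dz/z)\,db$ is Liouville measure on the vectors pointing at $\xi(b)$.
So if $P'$ stands over $B_j$, that volume is $\int_P\int_{B_j}\log(h/h_j)\,dx\,db$. The vertical line over
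$x$ makes angles $\theta,\theta'$ with the normals to $P,P'$, where $\cos\theta=h$ and
$\cos\theta'=h_j/r_j$. Thus
$$\log(h/h_j)=\log(1/r_j)+\log\cos\theta-\log\cos\theta'.$$
The reflection exchanging $P$ and $P'$, followed by reversal of geodesics, preserves the measure
$dx\,db$ and exchanges $\theta$ and $\theta'$. So $\log\cos\theta$ and $\log\cos\theta'$ have the same
integral, namely the finite number $I\,a_n(l)/2$, and what remains is $v_n(l)$. By
\cite{Masai_McShane}, $v_n$ is then also the chimney integral of \cite{Calegari}.
\end{remark}

\section{Formulae for the summands}\label{formula_section}

Two ingredients turn the summands into explicit functions of $l$ and $u=1/(e^{2l}-1)$.

\smallskip

{\noindent \bf substitution:} In polar coordinates the measure on $\H^k$ is
$\Omega_{k-1}\sinh^{k-1}s\,ds$. The definition of $r=r_l$ gives
$$r^2\sinh l\,\sinh s\,ds=-dr,\qquad r^2\sinh^2 l\,\sinh^2 s=(e^{-l}-r)(e^l-r).$$
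Put $y=(e^{-l}-r)/(2\sinh l)$, which runs from $0$ to $u$. These equations become
$r^2\sinh s\,ds=2\,dy$ and $r^2\sinh^2 s=4(y+y^2)$, while $r=e^{-l}(1-y/u)$. Therefore
\begin{align}
a_n(l)&=2^k\,\Omega_{k-1}\int_0^u(y+y^2)^{k/2-1}\,dy,\label{area_formula}\\
v_n(l)&=2^k\,\Omega_{k-1}\,\frac{\omega_k}{\Omega_k}
\int_0^u(y+y^2)^{k/2-1}\bigl(l-\log(1-y/u)\bigr)\,dy.\label{volume_formula}
\end{align}
Setting $y=\sinh^2(\rho/2)$ in \eqref{area_formula} shows that $a_n(l)$ is twice the volume of a ball of
radius $\log\coth(l/2)$ in $\H^k$, which is Basmajian's form of the summand.

\smallskip

{\noindent \bf Gauss--Bonnet:} If $k=2m$ is even, the Chern--Gauss--Bonnet theorem for the closed
hyperbolic manifold $S$ says that
$$\area(S)=(-1)^m\,\tfrac 12\,\Omega_{2m}\,\chi(S).$$

\smallskip

We now recover the rational identity of \cite{Calegari}, with its coefficients, together with a companion
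for the volume. Write $H_j=1+\frac12+\dots+\frac1j$.

\begin{rational}
Let $n=2m+1\ge 3$, and define integers $C_j$ and a rational function $q_n$ by
$$C_j=4\binom{2m-1}{j}\binom{j-1}{m-1},\qquad q_n(x)=(-1)^m\sum_{j=m}^{2m-1}\frac{C_j}{(x^2-1)^j}.$$
Then $q_n$ has integral coefficients and degree $2(n-2)$, and every $M$ of dimension $n$ satisfies
$$\chi(S)=\sum_i q_n(e^{l_i}),\qquad
\volume(M)=\frac{\pi^m}{2\,m!}\sum_i\sum_{j=m}^{2m-1}\frac{C_j\,(l_i+H_j)}{(e^{2l_i}-1)^j}.$$
\end{rational}

\begin{proof}
Expand $(y+y^2)^{m-1}=\sum_{j=m}^{2m-1}\binom{m-1}{j-m}y^{j-1}$ in \eqref{area_formula} and
\eqref{volume_formula}, and use
$$\int_0^u y^{j-1}\,dy=\frac{u^j}j,\qquad -\int_0^u y^{j-1}\log(1-y/u)\,dy=\frac{H_ju^j}j.$$
The constants combine as
$$\frac{4^m\,\Omega_{2m-1}}{\frac12\Omega_{2m}}\cdot\frac1j\binom{m-1}{j-m}
=\frac{4\,(2m-1)!}{(m-1)!^2}\cdot\frac1j\binom{m-1}{j-m}=C_j.$$
So $a_n(l)=\frac12\Omega_{2m}\sum_j C_ju^j$ and $v_n(l)=\frac12\omega_{2m}\sum_j C_j(l+H_j)u^j$, where
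$\omega_{2m}=\pi^m/m!$. The two formulae follow from \S~1 and Gauss--Bonnet. Finally, the only poles of
$q_n$ on the Riemann sphere are at $\pm1$, and each has order $2m-1=n-2$. This gives the degree.
\end{proof}

\begin{example}
For $n=3$ we find
$$q_3(x)=\frac 4{1-x^2},\qquad v_3(l)=\frac{2\pi(l+1)}{e^{2l}-1}.$$
The first says that $\sum_i 1/(e^{2l_i}-1)=-\chi(S)/4$. The second is the formula of
\cite{Masai_McShane}, in the normalization of \cite{Vlamis_Yarmola}. For $n=5$ we find
$$q_5(x)=\frac{4(3x^2-1)}{(x^2-1)^3},\qquad
v_5(l)=\pi^2\left(\frac{3l+9/2}{(e^{2l}-1)^2}+\frac{2l+11/3}{(e^{2l}-1)^3}\right).$$
This corrects the expression for $q_5$ in the arXiv version of \cite{Calegari}, which tends to $5/8$ at
infinity and so cannot be summed over the orthospectrum.
\end{example}

\begin{remark}
In \cite{Calegari} the rational identity comes with a note that, for $n\ge3$, all the $e^{l_i}$ lie in one
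number field. This note is independent of the identities, and it has to be weakened.

What is true is that the $\cosh 2l_i$ lie in one number field $K$, so that each $e^{2l_i}$ is at most
quadratic over $K$. Indeed, $\Gamma$ and the reflections in the walls generate a cocompact lattice. By
rigidity, a cocompact lattice in $\mathrm{SO}_0(n,1)$ with $n\ge 3$ has a conjugate with entries in a
number field \cite[Chapters VI--VII]{Raghunathan}. The product of the reflections in two walls at distance
$l$ lies in $\mathrm{SO}_0(n,1)$ and has trace $2\cosh 2l+n-1$.

The stronger assertion fails for every $M$ of dimension $3$. The stabilizer of a wall is a closed surface
group, so it contains a pure translation $\gamma$, of length $2\tau$ say. Let $P$ be another wall, at
distance $\delta$ from the axis, and put $\beta=\sinh\delta$. For $j\ge1$ the distance $2\lambda_j$ from $P$ to
$\gamma^jP$ belongs to the orthospectrum, and the formula for a right-angled pentagon gives
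$\cosh\lambda_j=\beta\sinh j\tau$. Suppose one number field contains every $e^{2\lambda_j}$. The cases
$j=1,2$ show that $\beta$ and $e^\tau$ are algebraic. After adjoining them, the field contains every
$\cosh\lambda_j$, and hence every $\sinh\lambda_j$. Then $X=e^{j\tau}$, $Y=2e^{j\tau}\sinh\lambda_j$ are
infinitely many solutions of
$$Y^2=\beta^2(X^2-1)^2-4X^2$$
in this field, all integral outside a fixed finite set of primes. The quartic has distinct roots, so
Siegel's theorem \cite[IX.4.3]{Silverman} allows only finitely many such solutions.
\end{remark}

\section{Acknowledgments}

Several ingredients are borrowed. The balls $B_j$ are Basmajian's disks \cite{Basmajian}, the leopard spots
of \cite{Calegari}, drawn in the Poincar\'e model of a wall. The idea of integrating the solid angle of the
caps over $M$ comes from \cite{Calegari}, and appears also in \cite{Rivin}. The length $\log(h/h_j)$ of a
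column is the length function of \cite{Bridgeman_Kahn}. The function $z_b(p)^k$ is the Poisson kernel, and
\eqref{swap} is the standard exchange known as unfolding or mass transport. That the caps have full measure
is a case of a theorem of Ahlfors, and deducing it from finiteness of volume is a form of Poincar\'e
recurrence. I have not found in the literature the entropy expression for the volume, its proof by scaling,
or the resulting formulae for $v_n$ in general dimension.

\end{document}
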